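\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{Pro}{Proposition}[subsection]
\newtheorem{Le}[Pro]{Lemma}
\newtheorem{Th}[Pro]{Theorem}
\newtheorem{Co}[Pro]{Corollary}
\theoremstyle{definition}
\newtheorem{De}[Pro]{Definition}
\theoremstyle{remark}
\newtheorem{Exm}[Pro]{Example}
\newtheorem{Rem}[Pro]{Remark}

\newcommand{\es}{\mathfrak S}
\newcommand{\sD}{\mathscr D}
\newcommand{\sL}{\mathscr L}
\newcommand{\sO}{\mathscr O}
\newcommand{\sP}{\mathscr P}
\newcommand{\sX}{\mathscr X}
\newcommand{\HH}{\mathrm H}
\newcommand{\ox}{\otimes}
\newcommand{\Rep}{\underline{\mathrm{Rep}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title[Periodicity of extension groups]{Periodicity of extension groups for symmetric groups\\ and the cohomology of Deligne's category}
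\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In any characteristic $p>0$, we prove that the groups
$\Ext^i_{\es_n}(D^{\lambda[n]},D^{\mu[n]})$ between simple modules with a growing first row are eventually periodic in $n$. More generally, this holds for all modules of bounded level, compatibly with Yoneda products. We also show that extension groups in Deligne's category $\Rep(\es_t)$ are the limits of those of the finite symmetric groups.
\end{abstract}
\maketitle

\section{Introduction}

Nakaoka \cite{nak} proved that the cohomology of the symmetric group $\es_n$ with trivial coefficients stabilizes as $n$ grows. With twisted coefficients in characteristic $p$, stability gives way to periodicity. The basic coefficients are indexed by the partitions
$$\lambda[n]=(n-|\lambda|,\lambda_1,\lambda_2,\dots)$$
for a fixed $\lambda$. Nagpal \cite{nag} showed that the dimension of $\HH^i(\es_n,M_n)$ is eventually periodic when the $M_n$ form a finitely generated FI-module, as the Specht modules $S^{\lambda[n]}$ do. Nagpal and Snowden \cite{NS} explained this by an action of a divided power algebra. These results do not apply to the simple modules $D^{\lambda[n]}$, which in general do not form a finitely generated FI-module: already the dimension of $D^{(n-1,1)}$ depends on $n$ modulo $p$.

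A second kind of periodicity concerns categories. Say that a module has \emph{level} at most $r$ if its composition factors are of the form $D^{\lambda[n]}$ with $|\lambda|\leq r$. Harman \cite{har} constructed equivalences between certain categories of modules of bounded level for $\es_n$ and $\es_m$, when $n$ and $m$ are large and $p$-adically close. He deduced Deligne's conjecture that the limit category $\Rep(\es_t)$ depends only on a $p$-adic integer $t$. For odd $p$, Ganapathy, Harman and Snowden \cite[Theorem 2.16]{GHS} recently obtained such equivalences for the Serre subcategories of all modules of level at most $r$. This gives periodicity of $\Hom$ and $\Ext^1$. It leaves open the case of higher extension groups, because a Serre subcategory does not compute them. For instance, when $p$ is odd the modules of level zero form a semisimple category, while the trivial module has plenty of cohomology.

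\medskip
We settle this problem in all cohomological degrees and for all primes. Given $r$ and $e$, for $n$ and $m$ large and $p$-adically close, there is an equivalence $\Phi$ between the categories of modules of level at most $r$, together with isomorphisms
$$\Ext^i_{\es_n}(X,Y)\cong\Ext^i_{\es_m}(\Phi X,\Phi Y),\qquad i\leq e,$$
which respect Yoneda products (Theorem \ref{main}). In particular,
$$n\mapsto\dim\Ext^i_{\es_n}(D^{\lambda[n]},D^{\mu[n]})$$
is eventually periodic, with period a power of $p$. To our knowledge, this is new for $i\geq2$ even for the cohomology of simple modules. We do not give explicit bounds for the period or for its onset.

The main point is that cohomology classes with coefficients of bounded level can be killed by enlarging the coefficients to a module whose level is bounded \emph{independently of $n$}. Tensoring with the regular representation kills every class, but has no such bound. We view the regular representations as a single FI-module, that of functions on total orders, and we filter it by finitely generated submodules. The divided power action of \cite{NS} then shows that one step of this filtration serves for all $n$ at once.

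\medskip
Section \ref{level:section} collects what we need on modules of bounded level. Section \ref{efface:section} proves the vanishing statement just described. Section \ref{main:section} contains the main results, on comparison and periodicity of extension groups. Section \ref{appl:section} applies them to FI-modules, to configuration spaces and to Deligne's category. An appendix proves Harman's equivalence in the form in which we use it.

\medskip
{\sc Notations.} Throughout, $k$ is a field of characteristic $p>0$; the case $p=2$ is allowed. Modules over $k\es_n$ are finite-dimensional unless they arise as cochains. Following James \cite{james}, we write $M^\alpha$ and $S^\alpha$ for the permutation module and the Specht module of a partition $\alpha$. When $\alpha$ is $p$-regular, $D^\alpha$ is the simple head of $S^\alpha$. It occurs once in $M^\alpha$, and all other composition factors of $M^\alpha$ are of the form $D^\beta$ with $\beta\rhd\alpha$. We put $[n]=\{1,\dots,n\}$ and $V_n=k^n$, and $\Inj(j,n)$ is the set of injections $[j]\to[n]$.

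\section{Modules of bounded level}\label{level:section}
This section is preparatory. For odd $p$, compare \cite[\S 2]{GHS}.

\subsection{Level and degree}
\begin{De}
An $\es_n$-module has \emph{level} at most $r$ if all its composition factors $D^\alpha$ satisfy $\alpha_1\geq n-r$. It has \emph{degree} at most $r$ if it is a subquotient of a direct sum of copies of $V_n^{\ox r}$. We let $\sL^r_n$ and $\sD^r_n$ denote the corresponding full subcategories.
\end{De}

A module has degree at most $r$ exactly when it is killed by the annihilator of $V_n^{\ox r}$. For $n\geq 2r$, the category $\sD^r_n$ also consists of the subquotients of direct sums of the $M^{\lambda[n]}$ with $|\lambda|\leq r$. The category $\sD^r_n$ is contained in $\sL^r_n$, and they have the same simple objects. It follows that level is preserved by duality and is subadditive under tensor products. The category $\sL^r_n$ is the category of modules over a quotient of $k\es_n$, so it has enough injectives. It contains all modules when $r\geq n$.

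\begin{Le}\label{interleave}
A module of level at most $r$ has degree at most $4r+3$.
\end{Le}
\begin{proof}
We use the following theorem of Bowman, Doty and Martin \cite{BDM}. The annihilator of $V_n^{\ox R}$ in $k\es_n$ is the two-sided ideal generated by the elements
$$y_\alpha=\sum_{w\in\es_\alpha}\mathrm{sgn}(w)\,w,$$
where $\alpha$ runs through the partitions of $n$ with fewer than $n-R$ parts. For $R=4r+3$, such a Young subgroup $\es_\alpha$ contains $2r+2$ disjoint transpositions $\tau_0,\tau'_0,\dots,\tau_r,\tau'_r$. Hence $y_\alpha$ is a multiple of
$$z=\prod_{j=0}^r(1-\tau_j)(1-\tau'_j).$$
It is enough to show that $z$ kills the modules of level at most $r$.

Let $T_j$ be the set of four points moved by $\tau_j\tau_j'$. We claim that $(1-\tau_j)(1-\tau_j')$ lies in the ideal of $k\es_{T_j}$ generated by an idempotent $\epsilon_j$ of augmentation zero. For odd $p$, take $\epsilon_j=(1-\tau_j)/2$. For $p=2$, take $\epsilon_j=c+c^2$ with $c$ a $3$-cycle. The ideal then contains $1+c=(1+c)\epsilon_j$, hence it contains $1+g$ for every even permutation $g$ of $T_j$. The claim follows from $(1+\tau_j)(1+\tau_j')=(1+\tau_j)(1+\tau_j\tau_j')$.

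Thus $z$ lies in the ideal generated by the idempotent $\epsilon=\epsilon_0\cdots\epsilon_r$. A basis tensor of $V_n^{\ox r}$ is fixed by one of the $r+1$ groups $\es_{T_j}$, so it is killed by $\epsilon$. Therefore $\epsilon$ kills all simple modules of level at most $r$. Being idempotent, it kills their iterated extensions as well.
\end{proof}

\subsection{Harman's equivalence}
Let $|\lambda|,|\mu|\leq r$ and $n\geq2r$. The space $\Hom_{\es_n}(M^{\lambda[n]},M^{\mu[n]})$ has a basis indexed by the orbits of pairs of tabloids. We call its elements \emph{standard maps}. An orbit is described by the matrix of cardinalities of the intersections of rows. We label it by this matrix with its upper left entry omitted. The set of labels does not depend on $n$. Neither does the dominance order on the partitions $\lambda[n]$.

\begin{Pro}[Harman \cite{har}]\label{harman}
Let $q>r$ be a power of $p$, and let $n,m>2r$ be congruent modulo $q$. There is an equivalence of $k$-linear abelian categories
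$$\Phi:\sD^r_n\to\sD^r_m$$
which takes $M^{\lambda[n]}$ to $M^{\lambda[m]}$ for $|\lambda|\leq r$, and which takes each standard map to the standard map with the same label.
\end{Pro}
A proof is given in Appendix \ref{appendix}. The module $S^\alpha$ is the intersection of the kernels of all maps $M^\alpha\to M^\beta$ with $\beta\rhd\alpha$ \cite[\S17]{james}. When $\alpha$ is $p$-regular, $D^\alpha$ is the only composition factor of $M^\alpha$ which occurs in none of these $M^\beta$. Consequently:
\begin{equation}\label{labels}
\Phi(S^{\lambda[n]})\cong S^{\lambda[m]},\qquad\Phi(D^{\lambda[n]})\cong D^{\lambda[m]}.
\end{equation}

\begin{Co}\label{bounded}
Fix $r$.
\begin{enumerate}
\item The length of $V_n^{\ox r}$ is bounded independently of $n$.
\item The Loewy length of the modules in $\sL^r_n$ is bounded independently of $n$.
\end{enumerate}
\end{Co}
\begin{proof}
By Proposition \ref{harman}, the length of $M^{\lambda[n]}$ is eventually periodic in $n$. For $n>r$, the module $V_n^{\ox r}$ is a sum of modules $M^{(n-j,1^j)}$, $j\leq r$, with multiplicities independent of $n$. This gives (i). By Lemma \ref{interleave}, the Loewy length of a module in $\sL_n^r$ is at most the length of $V_n^{\ox(4r+3)}$.
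\end{proof}

\section{Effacing cohomology uniformly}\label{efface:section}

\subsection{FI-modules and divided powers}
An \emph{FI-module} is a functor $M$ from finite sets and injections to vector spaces \cite{CEF}. We write $M_n$ for the $\es_n$-module $M([n])$. Finitely generated FI-modules are closed under tensor products and under submodules \cite{CEF,CEFN}. The \emph{shift} $\Sigma^cM$ is the FI-module $T\mapsto M(T\sqcup[c])$.

An $\es_d$-module $W$ defines an \emph{induced} FI-module $I(W)$, with
$$I(W)_n=\Ind_{\es_d\times\es_{n-d}}^{\es_n}(W\boxtimes k).$$
An FI-module is \emph{semi-induced} if it has a finite filtration with induced quotients. We need Nagpal's shift theorem.

\begin{Th}[{\cite[Theorem A]{nag}}]\label{shift}
If $M$ is a finitely generated FI-module, then $\Sigma^cM$ is semi-induced for all large $c$.
\end{Th}

Let $\mathbf D$ be the divided power algebra over $k$ on one variable, with basis $x^{[a]}$, $a\geq0$. For an FI-module $M$, put
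$$\Gamma^i(M)=\bigoplus_{n\geq0}\HH^i(\es_n,M_n).$$
Following \cite{NS}, this is a graded $\mathbf D$-module, on which $x^{[a]}$ acts by the composite
$$\HH^i(\es_n,M_n)\to\HH^i(\es_n\times\es_a,M_{n+a})\to\HH^i(\es_{n+a},M_{n+a}).$$
The first map is inflation followed by the structure map $M_n\to M_{n+a}$, and the second is the transfer. This action is natural in $M$ and commutes with connecting homomorphisms. The next result is due to Nagpal and Snowden; we recall the argument.

\begin{Pro}[\cite{NS}]\label{fg}
If $M$ is semi-induced, then $\Gamma^i(M)$ is a finitely presented $\mathbf D$-module for all $i$.
\end{Pro}
\begin{proof}
First take the constant FI-module $k$. Let $\partial$ be the operator on $\Gamma^i(k)$ given by restriction from $\es_n$ to $\es_{n-1}$. The double coset formula gives
$$\partial(x^{[a]}y)=x^{[a-1]}y+x^{[a]}\partial y.$$
It follows that $\Gamma^i(k)\cong\mathbf D\ox\Ker\partial$; this is Dold's argument \cite{dold}. By Nakaoka's stability theorem \cite{nak}, $\Ker\partial$ is finite-dimensional. So $\Gamma^i(k)$ is free of finite rank.

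Next, Shapiro's lemma and the K\"unneth formula give an isomorphism
$$\bigoplus_{u+v=i}\HH^u(\es_d,W)\ox\Gamma^v(k)\cong\Gamma^i(I(W)),$$
which raises degrees by $d$. It sends $w\ox y$ to the transfer of the cross product $w\times y$, so it is $\mathbf D$-linear by transitivity of the transfer. Thus $\Gamma^i(I(W))$ is free of finite rank.

Finally, $\mathbf D$ is the union of an increasing sequence of finite-dimensional subalgebras, over each of which it is free. It is therefore coherent, and finitely presented $\mathbf D$-modules are closed under kernels, cokernels and extensions. The long exact cohomology sequence and an induction on the length of the filtration complete the proof.
\end{proof}

\subsection{Functions on total orders}
For a finite set $T$, let $\sO(T)$ be the space of $k$-valued functions on the set of total orders of $T$. Orders restrict along injections, so $\sO$ is an FI-module. The $k\es_n$-module $\sO_n$ is free of rank one.

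Let $\sO^a\subset\sO$ be the sub-FI-module generated by the $\sO_j$ with $j\leq a$. It is spanned by the functions which depend only on the relative order of at most $a$ given points. This is a variant of the filtration of Varchenko and Gelfand \cite{VG} for the braid arrangement. The FI-module $\sO^a$ is finitely generated, and
\begin{equation}\label{small}
\sO^a_n=\sO_n\quad\text{for } n\leq a.
\end{equation}
For $n\geq a$, the module $\sO^a_n$ is a quotient of $k[\Inj(a,n)]$.

\begin{Exm}
Let $p=2$. The parity of the number of pairs on which an order disagrees with the usual order of $[n]$ is an element of $\sO^2_n$. Its coboundary is the sign homomorphism $\es_n\to\mathbb Z/2$. So the sign class in $\HH^1(\es_n,k)$ vanishes in $\HH^1(\es_n,\sO_n^2)$, for all $n$.
\end{Exm}

We also need marked points. For $n\geq a$, put
$$E^a_n=k^{\Inj(a,n)}\ox\sO^a_n.$$
This is a subquotient of $V_n^{\ox2a}$, and $E_n^0=k$. For $a\leq b\leq n$, the restriction $\Inj(b,n)\to\Inj(a,n)$ and the inclusion $\sO^a\subset\sO^b$ define a monomorphism $E^a_n\to E^b_n$. These maps form a direct system.

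\begin{Pro}\label{key}
Let $M$ be a finitely generated FI-module, and let $i\geq1$ and $a\geq0$. There is an integer $b\geq a$ such that the map
$$\HH^i(\es_n,M_n\ox E^a_n)\to\HH^i(\es_n,M_n\ox E^b_n)$$
is zero for all $n\geq b$.
\end{Pro}
\begin{proof}
By Theorem \ref{shift}, we may choose $c\geq a$ such that $N=\Sigma^c(M\ox\sO^a)$ is semi-induced. By Proposition \ref{fg}, the $\mathbf D$-module $\Gamma^i(N)$ is generated in degrees at most $g$, for some $g\geq 0$. Put $b=c+g$ and $N'=\Sigma^c(M\ox\sO^b)$.

For $m\leq g$, we have $N'_m=M_{m+c}\ox\sO_{m+c}$ by (\ref{small}). This is a free $k\es_m$-module. Hence $\Gamma^i(N')$ vanishes in degrees at most $g$. The $\mathbf D$-linear map $\Gamma^i(N)\to\Gamma^i(N')$ thus kills a set of generators, so it is zero in every degree.

By Shapiro's lemma, its component of degree $n-c$ is the map
$$\HH^i(\es_n,M_n\ox k^{\Inj(c,n)}\ox\sO^a_n)\to\HH^i(\es_n,M_n\ox k^{\Inj(c,n)}\ox\sO^b_n).$$
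Since $a\leq c\leq b$, the map in the statement factors through this one.
\end{proof}

\subsection{Passing to all modules of bounded level}
By a \emph{family} $\sX$ we mean a class $\sX_n$ of $\es_n$-modules for each large $n$.

\begin{De}
A family $\sX$ is \emph{effaceable} if for all $i\geq1$ and $a\geq0$, there is an integer $b\geq a$ such that
$$\HH^i(\es_n,X\ox E^a_n)\to\HH^i(\es_n,X\ox E^b_n)$$
is zero for all $n\geq b$ and all $X$ in $\sX_n$.
\end{De}
If an integer $b$ has this property, so does any larger one. Therefore finite unions of effaceable families are effaceable. So is the family of all finite direct sums of members of an effaceable family.

\begin{Le}\label{devissage}
Consider a family of exact sequences $0\to X'\to X\to X''\to0$.
\begin{enumerate}
\item If the $X'$ and the $X''$ form effaceable families, so do the $X$.
\item If the $X'$ and the $X$ form effaceable families, so do the $X''$.
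\end{enumerate}
\end{Le}
\begin{proof}
We omit $\es_n$ and $n$ from the notation. Fix $i\geq1$ and $a$.

(i) Choose $b$ for $X''$ and $(i,a)$, and then $b'$ for $X'$ and $(i,b)$. The image in $\HH^i(X\ox E^b)$ of a class in $\HH^i(X\ox E^a)$ comes from $\HH^i(X'\ox E^b)$. So it vanishes in $\HH^i(X\ox E^{b'})$.

(ii) Choose $b$ for $X'$ and $(i+1,a)$, and then $b'$ for $X$ and $(i,b)$. The image in $\HH^i(X''\ox E^b)$ of a class in $\HH^i(X''\ox E^a)$ is killed by the connecting homomorphism. It thus comes from $\HH^i(X\ox E^b)$, and it vanishes in $\HH^i(X''\ox E^{b'})$.
\end{proof}

\begin{Th}\label{efface}
For each $r$, the family of all modules of level at most $r$ is effaceable.
\end{Th}
\begin{proof}
We may assume that $n>2r$. Let $\Lambda$ be a set of $p$-regular partitions of size at most $r$. Suppose that $(D^{\mu[n]})_n$ is effaceable for each $\mu$ in $\Lambda$. Then the family of all modules whose composition factors are indexed by $\Lambda$ is effaceable. Indeed, this is clear for the semisimple ones. The general case follows by applying Lemma \ref{devissage}(i) to the radical filtration, whose length is bounded by Corollary \ref{bounded}.

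It remains to prove that $(D^{\lambda[n]})_n$ is effaceable for each $p$-regular $\lambda$ of size at most $r$. We use descending induction on $\lambda[n]$ for the dominance order. There is an exact sequence
$$0\to K_n\to S^{\lambda[n]}\to D^{\lambda[n]}\to0,$$
and the composition factors of $K_n$ are of the form $D^{\mu[n]}$ with $\mu[n]\rhd\lambda[n]$. So $(K_n)_n$ is effaceable, by induction and the first paragraph.

The modules $M^{\lambda[n]}$ are the values of the FI-module $I(M^\lambda)$, whose structure maps add points to the first row of a tabloid. These maps take polytabloids to polytabloids, and a Specht module is generated by any one polytabloid. Hence, for $n>2r$, the modules $S^{\lambda[n]}$ are the values of the sub-FI-module generated by $S^{\lambda[2r+1]}$. They form an effaceable family by Proposition \ref{key}. We conclude by Lemma \ref{devissage}(ii).
\end{proof}

\begin{Co}\label{effaceExt}
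For all $r\geq0$ and $i\geq1$, there is an integer $b$ with the following property. For all $n\geq b$ and all $X,Y$ in $\sL^r_n$, the monomorphism $Y\to Y\ox E^b_n$ induces the zero map on $\Ext^i_{\es_n}(X,-)$.
\end{Co}
\begin{proof}
Apply Theorem \ref{efface}, with $a=0$, to the modules $X^*\ox Y$. They have level at most $2r$.
\end{proof}

\section{Comparison and periodicity of extension groups}\label{main:section}

\subsection{The comparison theorem}
For $X,Y$ in $\sL^R_n$, let $\Ext^i_R(X,Y)$ denote the extension group computed in the abelian category $\sL^R_n$. The exact inclusions induce maps
$$\Ext^i_R(X,Y)\to\Ext^i_{R'}(X,Y)\to\Ext^i_{\es_n}(X,Y),\qquad R\leq R'.$$
They commute with Yoneda products and with connecting homomorphisms.

\begin{Th}\label{comparison}
Fix $r$ and $i$.
\begin{enumerate}
\item There is an integer $R\geq r$ such that $\Ext^i_R(X,Y)\to\Ext^i_{\es_n}(X,Y)$ is onto, for all $n$ and all $X,Y$ in $\sL^r_n$.
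\item For each $R\geq r$, there is an integer $R'\geq R$ such that the kernel of $\Ext^i_R(X,Y)\to\Ext^i_{\es_n}(X,Y)$ maps to zero in $\Ext^i_{R'}(X,Y)$, for all $n$ and all $X,Y$ in $\sL^r_n$.
\end{enumerate}
\end{Th}
\begin{proof}
We prove each statement by induction on $i$, for all $r$ at once. Both are clear for $i=0$, so let $i\geq1$.

(i) Take $b$ as in Corollary \ref{effaceExt}. The cases $n<b$ are covered by any $R\geq b$, since $\sL^R_n$ then contains all modules. For $n\geq b$, consider the exact sequence
$$0\to Y\to Y\ox E_n^b\to Z\to0.$$
Its terms have level at most $r+2b$, and the connecting map $\Ext^{i-1}_{\es_n}(X,Z)\to\Ext^i_{\es_n}(X,Y)$ is onto. It is now enough to apply the induction hypothesis, with $r+2b$ in place of $r$, to the pair $(X,Z)$.

(ii) Embed $Y$ in an injective object $J$ of $\sL^R_n$, and let $\pi:J\to Z$ be the cokernel. Choose $R_1\geq R$ as in (i), for degree $i-1$ and modules of level at most $R$. By induction, choose $R'\geq R_1$ such that the kernel of $\Ext^{i-1}_{R_1}\to\Ext^{i-1}_{\es_n}$ vanishes in $\Ext^{i-1}_{R'}$, for all pairs of modules of level at most $R$.

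Let $\xi\in\Ext^i_R(X,Y)$ have image zero in $\Ext^i_{\es_n}(X,Y)$. Since $J$ is injective in $\sL_n^R$, we have $\xi=\delta\zeta$ for some $\zeta$ in $\Ext_R^{i-1}(X,Z)$. The image of $\zeta$ in $\Ext^{i-1}_{\es_n}(X,Z)$ is killed by $\delta$, so it comes from a class in $\Ext^{i-1}_{\es_n}(X,J)$. Lift this class to $\eta\in\Ext^{i-1}_{R_1}(X,J)$. Then $\zeta-\pi_*\eta$ vanishes in $\Ext^{i-1}_{\es_n}(X,Z)$, hence in $\Ext^{i-1}_{R'}(X,Z)$. It follows that $\xi=\delta(\zeta-\pi_*\eta)$ vanishes in $\Ext^i_{R'}(X,Y)$.
\end{proof}

\begin{Rem}\label{complexes}
The theorem remains true when $Y$ is a complex in $\sL^r_n$ concentrated in a fixed finite interval of degrees, and $\Ext$ denotes hyper-Ext. To see this, call a direct system $(A_R)$ \emph{null} if each $A_R$ maps to zero in some $A_{R'}$. Null systems form a Serre subcategory of the category of direct systems. Taking sums over all triples $(n,X,Y)$, the theorem says that the map from the system $R\mapsto\bigoplus\Ext^i_R(X,Y)$ to the constant system $\bigoplus\Ext^i_{\es_n}(X,Y)$ has null kernel and null cokernel. This property passes to complexes by the five lemma in the quotient category, applied to the brutal truncations of $Y$.
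\end{Rem}

\subsection{The periodicity theorem}
\begin{Th}\label{main}
For all $r$ and $e$, there are an integer $N$ and a power $q$ of $p$ with the following property. If $n,m\geq N$ are congruent modulo $q$, there is an equivalence $\Phi:\sL^r_n\to\sL^r_m$ which takes $M^{\lambda[n]}$, $S^{\lambda[n]}$, $D^{\lambda[n]}$ to $M^{\lambda[m]}$, $S^{\lambda[m]}$, $D^{\lambda[m]}$, and there are natural isomorphisms
$$\Ext^i_{\es_n}(X,Y)\cong\Ext^i_{\es_m}(\Phi X,\Phi Y),\qquad 0\leq i\leq e,$$
for $X,Y$ in $\sL^r_n$. They are given by $\Phi$ for $i=0$, and they commute with connecting homomorphisms and Yoneda products in degrees at most $e$.
\end{Th}
\begin{proof}
Choose $R$ as in Theorem \ref{comparison}(i) for all $i\leq e$. Then choose $R'$ as in Theorem \ref{comparison}(ii) for this $R$ and all $i\leq e$. For all $n$ and all $X,Y$ in $\sL^r_n$, the comparison map restricts to an isomorphism
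\begin{equation}\label{image}
\mathrm{Im}\bigl(\Ext^i_R(X,Y)\to\Ext^i_{R'}(X,Y)\bigr)\cong\Ext^i_{\es_n}(X,Y).
\end{equation}
Indeed, it is onto by (i) and one-to-one by (ii).

Put $s=4R'+3$ and $N=2s+1$, and let $q>s$ be a power of $p$. Proposition \ref{harman} provides an equivalence $\Phi:\sD^s_n\to\sD^s_m$. By Lemma \ref{interleave}, these categories contain all modules of level at most $R'$. By (\ref{labels}), $\Phi$ preserves levels. It therefore identifies the chain of categories $\sL^r_n\subset\sL^R_n\subset\sL^{R'}_n$ with the corresponding chain for $m$. The left hand side of (\ref{image}) depends only on this chain, and so do its products and connecting homomorphisms.
\end{proof}

By Remark \ref{complexes}, the same proof gives the isomorphisms of Theorem \ref{main} when $Y$ is a complex concentrated in a fixed finite interval of degrees.

\begin{Co}
Let $\lambda$ and $\mu$ be $p$-regular partitions. For each $i$, the dimension of $\Ext^i_{\es_n}(D^{\lambda[n]},D^{\mu[n]})$ is an eventually periodic function of $n$, with period a power of $p$. The same holds when either argument is replaced by a Specht module or a dual Specht module, attached to any fixed partition.
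\end{Co}
\begin{proof}
Only the dual Specht modules need a comment. Dualizing the description of $S^\alpha$ as an intersection of kernels presents $(S^\alpha)^*$ as the quotient of $M^\alpha$ by the images of all maps $M^\beta\to M^\alpha$ with $\beta\rhd\alpha$. So $\Phi$ preserves dual Specht modules too.
\end{proof}

\section{Applications}\label{appl:section}

\subsection{Introduction}
The periodicity theorems of \cite{nag,NS} concern cohomology with coefficients in an FI-module. We first extend them to extension groups between two FI-modules. We then turn to configuration spaces, where Nagpal \cite{nag} obtained periodicity with trivial coefficients, and we allow coefficients in the simple modules. Finally we identify the extension groups of Deligne's category.

\subsection{FI-modules and configuration spaces}
Let $P^j$ be the projective FI-module with $P^j_n=k[\Inj(j,n)]$. By noetherianity \cite{CEFN}, a finitely generated FI-module is the cokernel of a map between finite sums of modules $P^j$. We say that it is \emph{presented in degrees at most $r$} if only $j\leq r$ are needed.

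\begin{Le}\label{FI}
In the situation of Proposition \ref{harman}, there is a natural isomorphism $\Phi(M_n)\cong M_m$ for the finitely generated FI-modules $M$ presented in degrees at most $r$.
\end{Le}
\begin{proof}
We have $P^j_n=M^{(n-j,1^j)}$. The maps $P^j\to P^{j'}$ are spanned by the precompositions with injections $[j']\to[j]$. Each of these is a standard map whose label does not depend on $n$. So the functors $M\mapsto\Phi(M_n)$ and $M\mapsto M_m$ agree on the projectives $P^j$, $j\leq r$. Both preserve cokernels, and the result follows.
\end{proof}

Theorem \ref{main} now gives:
\begin{Co}
Let $M$ and $M'$ be finitely generated FI-modules. For each $i$, the dimension of $\Ext^i_{\es_n}(M_n,M'_n)$ is eventually periodic in $n$, with period a power of $p$.
\end{Co}

\begin{Co}
Let $W$ be a connected orientable manifold of dimension at least $2$, with the homotopy type of a finite complex. Let $F_n(W)$ be the space of injections $[n]\to W$. For each $i$ and each $p$-regular partition $\lambda$, the dimension of
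$$\HH^i(F_n(W)/\es_n\,;\,D^{\lambda[n]})$$
is eventually periodic in $n$, with period a power of $p$.
\end{Co}
\begin{proof}
The singular cochains on the spaces $F_n(W)$ form a complex $C$ of FI-modules. Its cohomology FI-modules are finitely generated \cite[Theorem E]{CEFN}. By noetherianity, the truncation $\tau_{\leq i}C$ contains a quasi-isomorphic subcomplex $K$ of finitely generated FI-modules. The group $\es_n$ acts freely on $F_n(W)$, and $D^{\lambda[n]}$ is self-dual. Hence the group in the statement is the hyper-Ext group $\Ext^i_{\es_n}(D^{\lambda[n]},K_n)$. Take $r\geq|\lambda|$ such that the terms of $K$ are presented in degrees at most $r$. Lemma \ref{FI} gives an isomorphism of complexes $\Phi(K_n)\cong K_m$, and we apply Theorem \ref{main} in its version for complexes.
\end{proof}

\subsection{The cohomology of Deligne's category}
We recall Deligne's construction; see \cite{har,GHS}. Let $U$ be a non-principal ultrafilter on the positive integers, let $t\in\mathbb Z_p$ be the limit of $n$ along $U$, and let $k_U$ be the ultrapower of $k$. When $k$ is finite, $k_U=k$. The ultraproduct of the categories of $\es_n$-modules is a $k_U$-linear abelian tensor category, which contains the object $V=(V_n)$. The category $\Rep(\es_t)$ is its full subcategory of subquotients of finite sums of tensor powers of $V$. We write $\prod_U$ for ultraproducts, and we use Yoneda's extension groups in $\Rep(\es_t)$.

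\begin{Th}\label{deligne}
For all objects $X=(X_n)$ and $Y=(Y_n)$ of $\Rep(\es_t)$ and all $i$, the natural map
$$\Ext^i_{\Rep(\es_t)}(X,Y)\to\prod\nolimits_U\Ext^i_{\es_n}(X_n,Y_n)$$
is an isomorphism of finite-dimensional $k_U$-vector spaces.
\end{Th}
\begin{proof}
Fix $X$, and write this map as $A^i(Y)\to B^i(Y)$. It is a morphism of cohomological $\delta$-functors on $\Rep(\es_t)$, and it is an isomorphism for $i=0$.

Let $i\geq1$. Each class in $A^i(Y)$ is killed by some monomorphism $Y\to Y'$, by the definition of Yoneda extensions. The same is true for $B^i(Y)$. Indeed, the levels of $X_n$ and $Y_n$ are bounded for $U$-almost all $n$. The sequence $E^b=(E^b_n)$ is a subquotient of $V^{\ox2b}$, so it belongs to $\Rep(\es_t)$. By Corollary \ref{effaceExt}, the monomorphism $Y\to Y\ox E^b$ kills $B^i(Y)$ for large $b$.

Assume now that $A^{i-1}\to B^{i-1}$ is an isomorphism. A class in $B^i(Y)$ comes from $B^{i-1}(Y'/Y)$ for a suitable $Y'$, hence it lifts to $A^i(Y)$. A class in the kernel of $A^i(Y)\to B^i(Y)$ is of the form $\delta\zeta$, with $\zeta$ in $A^{i-1}(Y'/Y)$ for a suitable $Y'$. The image of $\zeta$ in $B^{i-1}(Y'/Y)$ lifts to $B^{i-1}(Y')$. So $\zeta$ lifts to $A^{i-1}(Y')$, and $\delta\zeta=0$. This proves the isomorphism by induction.

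Finally, the lengths of $X_n$ and $Y_n$ are bounded for $U$-almost all $n$, by Corollary \ref{bounded}. By Theorem \ref{main}, the dimensions of the groups $\Ext^i$ between their composition factors are bounded too. So the ultraproduct is finite-dimensional.
\end{proof}

The isomorphism of Theorem \ref{deligne} respects products. Combining it with Nakaoka's stability theorem, we obtain:
\begin{Co}
For every $t\in\mathbb Z_p$, there is an isomorphism of graded algebras
$$\Ext^*_{\Rep(\es_t)}(\mathbf 1,\mathbf 1)\cong\HH^*(\es_\infty,k_U),$$
where $\es_\infty$ is the union of the finite symmetric groups.
\end{Co}

\appendix
\section{}\label{appendix}
We prove Proposition \ref{harman}, so that the reader can check that it holds for all primes. The periodicity of structure constants is Harman's \cite{har}. The passage through tilting objects and the Schur functor is the one described in \cite{GHS}.

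\subsection{Permutation modules}
Let $B_n$ be the endomorphism algebra of $\bigoplus_{|\lambda|\leq r}M^{\lambda[n]}$.

\begin{Le}\label{constants}
Let $q>r$ be a power of $p$, and let $n,m>2r$ be congruent modulo $q$. Matching the standard maps with equal labels defines an algebra isomorphism $B_n\cong B_m$.
\end{Le}
\begin{proof}
A structure constant counts the tabloids $y$ which have prescribed intersection matrices with two given tabloids $x$ and $z$. The first rows of $x$ and $z$ meet in a set of $n-a$ points, where $a\leq2r$ is fixed by the label of $(x,z)$. The lower rows of $y$ use some number $u\leq r$ of these points. The structure constant is therefore of the form $\sum_{u\leq r}c_u\binom{n-a}{u}$, with integers $c_u$ independent of $n$. By Lucas's theorem, its residue modulo $p$ depends only on $n$ modulo $q$.
\end{proof}

\subsection{Proof of Proposition \ref{harman}}
Let $\sP_n$ be the category of strict polynomial functors of degree $n$, or equivalently of modules over the Schur algebra $S(n,n)$. It is a highest weight category for the dominance order, with simple objects $L(\nu)$, costandard objects $\nabla(\nu)$ and indecomposable tilting objects $T(\nu)$. We write $\alpha'$ for the conjugate of $\alpha$. We use two classical facts.
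\begin{enumerate}
\item The tensor product of exterior powers $\Lambda^\alpha$ is the direct sum of $T(\alpha')$ and of objects $T(\nu)$ with $\nu\lhd\alpha'$ \cite{donkin}.
\item The twisted Schur functor $F=\Hom_{\sP_n}(\ox^n,-)\ox\mathrm{sgn}$ is exact. It identifies the category of $\es_n$-modules with the Serre quotient $\sP_n/\Ker F$. It kills $L(\nu)$ exactly when $\nu'$ is not $p$-regular, and $F(\Lambda^\alpha)\cong M^\alpha$ \cite{green}.
\end{enumerate}
The map $\Hom_{\sP_n}(\Lambda^\alpha,\Lambda^\beta)\to\Hom_{\es_n}(M^\alpha,M^\beta)$ is one-to-one, because $\Lambda^\alpha$ is a quotient of $\ox^n$. Both dimensions are independent of the characteristic, and they agree in characteristic zero. So this map is an isomorphism.

Let $\sP^r_n$ be the Serre subcategory of $\sP_n$ generated by the $L(\lambda[n]')$ with $|\lambda|\leq r$. These weights form an order ideal, so $\sP_n^r$ is a highest weight category. We index its weights by the partitions $\lambda$; the resulting poset does not depend on $n$. By (i), the object $\mathbb T_n=\bigoplus_{|\lambda|\leq r}\Lambda^{\lambda[n]}$ is a full tilting object of $\sP^r_n$. Its endomorphism algebra is $B_n$. By Ringel duality \cite{ringel}, $B_n$ is quasi-hereditary for the opposite order, and
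$$\mathrm R\Hom(\mathbb T_n,-):D^b(\sP^r_n)\to D^b(\mathrm{mod}\,B_n)$$
is an equivalence which takes costandard objects to standard modules.

By (i), $T(\lambda[n]')$ is the only indecomposable summand of $\Lambda^{\lambda[n]}$ which occurs in no $\Lambda^{\mu[n]}$ with $\mu[n]\rhd\lambda[n]$. So the isomorphism of Lemma \ref{constants} respects the indexing of the indecomposable projective modules. It therefore respects the standard modules. We obtain an equivalence
$$\Psi:D^b(\sP^r_n)\to D^b(\sP^r_m)$$
which takes $\nabla(\lambda[n]')$ to $\nabla(\lambda[m]')$. It takes $\Lambda^{\lambda[n]}$ to $\Lambda^{\lambda[m]}$, and it acts on maps between these objects as in Lemma \ref{constants}.

A bounded complex with cohomology in non-negative degrees is represented by a bounded complex of injectives in non-negative degrees, and injectives have costandard filtrations. Hence such complexes form the closure under extensions of the objects $\nabla(\nu)[-j]$, $j\geq0$. It follows that $\Psi$ preserves the standard $t$-structures. It restricts to an equivalence $\sP^r_n\to\sP^r_m$. Taking socles of costandard objects, we see that it sends $L(\lambda[n]')$ to $L(\lambda[m]')$.

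For $n>2r$, the partition $\lambda[n]$ is $p$-regular if and only if $\lambda$ is. By (ii), $\Psi$ thus induces an equivalence
$$\sP^r_n/(\sP^r_n\cap\Ker F)\simeq\sP^r_m/(\sP^r_m\cap\Ker F).$$
Since $\sP^r_n$ is a Serre subcategory of $\sP_n$, the functor $F$ identifies the left hand side with a full subcategory of $\es_n$-modules which is closed under subquotients and finite sums. This subcategory contains the $M^{\lambda[n]}$ with $|\lambda|\leq r$. The same holds for $m$. Restricting to subquotients of sums of these permutation modules gives the required equivalence $\Phi:\sD^r_n\to\sD^r_m$. \qed

\end{document}
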